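\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HYD}{{}_{H}^{H}\mathcal{YD}}

\begin{document}

\title[Affineness of Noetherian connected braided Hopf algebras]
{A short proof that Noetherian connected braided Hopf algebras are affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia and Zhang recently proved that a right Noetherian connected Hopf algebra $B$ in the Yetter--Drinfel'd category of an arbitrary Hopf algebra is affine. Their proof rewrites words in a free prebraided algebra. We give a short proof that takes place in $B$ itself: we apply one operator $(f\otimes\id)\Delta$ to a shortest expression for an element of least degree. It shows that $B$ is affine if and only if its augmentation ideal is finitely generated as a right ideal. The same lemma of linear algebra yields their theorems on generation by irreducible letters.
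\end{abstract}

\maketitle

\section*{Introduction}

We work over any field $\K$, and call an algebra \textit{affine} when it has a finite set of algebra generators. The following problem is due to Wu and Zhang.

\begin{quote}
\textbf{Question} (\cite[Question~5.1]{WZ}).
\textit{Must a Noetherian Hopf algebra be affine?}
\end{quote}

The answer is yes for commutative Hopf algebras \cite{Mol} and for pointed ones \cite{GZ,JZ1}. Jia and Zhang \cite{JZ2} reduced the general case to the affineness of the Hopf coradical. Huang, Tang, Wang and Zhang \cite{HTWZ} settled it for Hopf algebras with no free subalgebra of rank two.

In \cite{JZ}, Jia and Zhang answered the braided version of the question for connected Hopf algebras in $\HYD$. Here $H$ is any Hopf algebra, so the prebraiding need not be invertible. They present the algebra as a quotient of a free algebra, order and factorize its words, estimate the coproducts of prime and non-prime words, and eliminate prime suffixes by nested inductions.

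The purpose of this paper is to replace those steps by one elementary lemma. Our proof of affineness uses no presentation, ordering of words, transfinite argument, antipode or freeness theorem. It quotes only the finiteness theorem for coalgebras and the basic properties of the coradical filtration.

\subsection*{Organization of the Paper}

Section~\ref{sec:1} fixes notation and recalls these standard facts.

Section~\ref{sec:2} contains the key lemma (Lemma~\ref{lem:descent}) and the whole proof of affineness (Proposition~\ref{prop:affine}).

In Section~\ref{sec:3}, we recall the terminology of \cite{JZ} on letters, and deduce \cite[Theorem~A]{JZ} from the same lemma.

\medskip\noindent
\textbf{Theorem A} (Theorem~\ref{thm:A})\textbf{.}
\textit{Let $\Delta$ be a YD-triangular comultiplication on $F=\K\langle X\rangle$, and let $I\subseteq\ker\epsilon$ be an ideal with $\Delta(I)\subseteq I\otimes F+F\otimes I$. Modulo $I$, each $I$-reducible letter $x$ is a linear combination of non-empty words in $I$-irreducible letters smaller than $x$. Hence each non-empty word is, modulo $I$, a linear combination of non-empty words in the set $X_I$ of $I$-irreducible letters.}
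\medskip

Section~\ref{sec:4} assembles the main theorem, \cite[Theorem~B]{JZ}.

\medskip\noindent
\textbf{Theorem B} (Theorem~\ref{thm:B})\textbf{.}
\textit{For any Hopf algebra $H$ and any connected Hopf algebra $B$ in $\HYD$:
\begin{itemize}
\item[(a)] there is a presentation $\pi\colon\K\langle X\rangle\to B$, with $X$ and $I=\ker\pi$ as in Theorem~A, such that the algebra $B$ is generated by $\pi(X_I)$;
\item[(b)] $B$ is affine whenever it is right Noetherian.
\end{itemize}}
\medskip

We close with the corresponding result for coideal subalgebras (Corollary~\ref{cor:coideal}).

\medskip
Several ingredients come from earlier work. Enlarging generators of the augmentation ideal $B^+$ to an affine subbialgebra $A$ with $A^+B=B^+$ is a classical first step; compare \cite{Mol,GZ} and \cite[Lemma~1.2]{HTWZ}. The difficulty is to conclude that $A=B$. When $H$ has bijective antipode, this can also be read off from the decomposition $B\cong A\otimes B/A^+B$ of \cite[Theorem~6.3.2]{HS}; see also \cite[Proposition~3.6]{AAGMV} and \cite{HSa}. That decomposition rests on the freeness of relative Hopf modules, a Galois isomorphism and the injectivity of a comodule. Lemma~\ref{lem:descent} bypasses all three, but it was suggested by the inductive step of the freeness proof, which goes back to Radford \cite{Ra}. Finally, the operators $(f\otimes\id)\Delta$ are familiar from the theory of Nichols algebras, and are also used in \cite[Section~4]{JZ}.

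\section{Connected Prebraided Hopf Algebras}\label{sec:1}

\subsection{Comultiplications and Stable Subspaces}

Throughout, $H$ is an arbitrary Hopf algebra over $\K$ and $\HYD$ is its category of left Yetter--Drinfel'd modules. Coactions are written $\rho(v)=\sum v_{(-1)}\otimes v_{(0)}$. Subalgebras contain $1$, and the product $VW$ of two subspaces is the span of the elements $vw$. In an algebra with augmentation $\epsilon$, we put $V^+=V\cap\ker\epsilon$.

Let $F$ be an algebra in $\HYD$. Then $F\otimes^cF$ denotes $F\otimes F$ with the product
\[
(a\otimes v)(u\otimes w)=\sum a(v_{(-1)}\cdot u)\otimes v_{(0)}w.
\]
Thus, for an $H$-subcomodule $V$ and any subspace $W$ of $F$,
\begin{equation}\label{eq:product}
(a\otimes v)(1\otimes w)=a\otimes vw,
\qquad
(F\otimes V)(F\otimes W)\subseteq F\otimes VW.
\end{equation}

A \textit{comultiplication} on $F$ is an algebra map $\Delta\colon F\to F\otimes^cF$, written $\Delta(u)=\sum u_{(1)}\otimes u_{(2)}$. We call a subspace $V$ \textit{stable} if
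\[
\rho(V)\subseteq H\otimes V\qquad\text{and}\qquad\Delta(V)\subseteq F\otimes V.
\]
By \eqref{eq:product}, products of stable subspaces are stable. So a stable subspace generates a stable subalgebra.

\subsection{The Coradical Filtration}

Let $B$ be a Hopf algebra in $\HYD$. Its coproduct is a comultiplication in the above sense, and both $\Delta$ and $\epsilon$ are morphisms in $\HYD$. Assume that $B$ is \textit{connected}, that is, its coradical $B_{(0)}$ equals $\K$. Then $B$ is the ascending union of the spaces $B_{(n)}=\Delta^{-1}(B_{(n-1)}\otimes B+B\otimes B_{(0)})$, and
\begin{equation}\label{eq:coradical}
\Delta(u)\in u\otimes1+1\otimes u+B_{(n-1)}\otimes B_{(n-1)}
\qquad(u\in B_{(n)},\ n\ge1);
\end{equation}
see \cite[Theorem~5.2.2 and Lemma~5.3.2]{Mon}. The next fact is also standard (see, e.g., \cite[Lemma~2.4]{CDX}).

\begin{lemma}\label{lem:finite}
Each finite subset of $B$ lies in a finite-dimensional stable subspace.
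\end{lemma}

\begin{proof}
The subset lies in a finite-dimensional subcoalgebra $E$ \cite[Theorem~5.1.1]{Mon}. The elements $v=\sum\xi(e_{(-1)})e_{(0)}$, with $e\in E$ and $\xi\in H^*$, span a finite-dimensional $H$-subcomodule $V\supseteq E$. As $\Delta$ is $H$-colinear,
\[
\Delta(v)=\sum\xi\bigl(e_{(1)(-1)}e_{(2)(-1)}\bigr)\,e_{(1)(0)}\otimes e_{(2)(0)}\in V\otimes V.\qedhere
\]
\end{proof}

\section{A Descent Lemma and Finite Generation}\label{sec:2}

For a comultiplication $\Delta$ on $F$ and a functional $f\in F^*$, put
\[
\partial_f=(f\otimes\id)\Delta\colon F\to F.
\]
These operators obey a weak Leibniz rule.

\begin{lemma}\label{lem:leibniz}
Let $V$ be an $H$-subcomodule and $W$ a subspace of $F$. If $\Delta(c)\in F\otimes V$ and $\Delta(w)\in1\otimes w+F\otimes W$, then
\[
\Delta(cw)\in\sum c_{(1)}\otimes c_{(2)}w+F\otimes VW,
\qquad\text{and so}\qquad
\partial_f(cw)\in\partial_f(c)w+VW.
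\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:product} to $\Delta(cw)\in\Delta(c)(1\otimes w)+\Delta(c)(F\otimes W)$.
\end{proof}

The key lemma involves no Hopf structure.

\begin{lemma}\label{lem:descent}
Let $R$ be an augmented algebra which is the union of subspaces $\K=R_0\subseteq R_1\subseteq\cdots$. Let $A$ be a subalgebra and let $b\in A^+R$. Suppose that for each non-zero $a\in A^+$ there is a linear map $D\colon R\to R$ such that
\begin{itemize}
\item[(i)] $D(a)=1$;
\item[(ii)] $D(A)\subseteq A$ and $D(b)\in A$;
\item[(iii)] $D(cw)\in D(c)w+AR_{n-1}$ for all $n\ge1$, $c\in A$ and $w\in R_n$.
\end{itemize}
Then $b\in A^+$.
\end{lemma}

\begin{proof}
Suppose not. Then the least $n$ with $b\in A^+R_n$ is positive. Write
\[
b\in A^+R_{n-1}+A^+w_1+\cdots+A^+w_r,\qquad w_i\in R_n,
\]
with $r\ge1$ minimal, and put $U=R_{n-1}+\K w_1+\cdots+\K w_{r-1}$. Then $b\notin A^+U$, and $b=aw_r+v$ with $0\ne a\in A^+$ and $v\in A^+U$.

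Take $D$ for this $a$. Since $1\in R_{n-1}\subseteq U\subseteq R_n$, conditions (ii) and (iii) put $D(b)$ and $D(v)$ in $AU$. Therefore
\[
w_r=D(a)w_r\equiv D(aw_r)=D(b)-D(v)\equiv0\pmod{AU}.
\]
It follows that $aw_r\in A^+AU=A^+U$. Hence $b\in A^+U$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:affine}
A connected Hopf algebra $B$ in $\HYD$ is affine if and only if $B^+$ is finitely generated as a right ideal.
\end{proposition}

\begin{proof}
Algebra generators can be chosen in $B^+$, and they then generate it as a right ideal.

Conversely, use Lemma~\ref{lem:finite} to place finitely many generators of the right ideal $B^+$ in a finite-dimensional stable subspace. This subspace generates a stable affine subalgebra $A$ with $A^+B=B^+$. We show that $B_{(m)}\subseteq A$ by induction on $m$, the case $m=0$ being clear.

Let $m\ge1$ and $b\in B_{(m)}^+\subseteq A^+B$. Given $0\ne a\in A^+$, let $d\ge1$ be least with $a\in B_{(d)}$, and choose $f\in B^*$ with $f(a)=1$ and $f(B_{(d-1)})=0$. In particular $f(1)=0$, so \eqref{eq:coradical} gives
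\[
\partial_f(a)=1\qquad\text{and}\qquad\partial_f(b)\in B_{(m-1)}\subseteq A.
\]
Since $A$ is stable, $\partial_f(A)\subseteq A$. By \eqref{eq:coradical} and Lemma~\ref{lem:leibniz}, $\partial_f(cw)\in\partial_f(c)w+AB_{(n-1)}$ for $c\in A$ and $w\in B_{(n)}$. Thus Lemma~\ref{lem:descent}, with $R_n=B_{(n)}$ and $D=\partial_f$, gives $b\in A$. As $B_{(m)}=\K+B_{(m)}^+$, the induction is complete and $B=A$.
\end{proof}

\section{Reducible and Irreducible Letters}\label{sec:3}

We first recall the setting of \cite[Sections~2 and~3]{JZ}. Let $O$ be a well-ordered set, and let $X$ be the disjoint union of well-ordered \textit{blocks} $C_z$, $z\in O$, where $C_z$ has least element $z$. Put $C(x)=z$ for $x\in C_z$. Comparing letters first by block, and then within the block, gives a well-order $\prec$ on $X$.

In the \textit{reduction order} on words, the empty word $1$ comes first. Non-empty words $x_1\cdots x_n$ are compared by $C(x_1)$, then by $n$, then lexicographically by $C(x_1)\cdots C(x_n)$, and last lexicographically by $x_1\cdots x_n$. We need only one feature of this order:
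\begin{itemize}
\item[$(*)$] the words below a letter $x$ are $1$, the letters $y\prec x$ in the block of $x$, and the words whose first letter lies in an earlier block.
\end{itemize}

Let $F=\K\langle X\rangle$, augmented by $\epsilon(X)=0$, and let $I$ be an ideal. A letter is \textit{$I$-reducible} if it is the greatest word occurring in some non-zero element of $I$. The other letters are \textit{$I$-irreducible}, and form the set $X_I$.

Assume that $\K X$ is an object of $\HYD$, so that $F$ is an algebra in $\HYD$. Fix a map $t\colon X\to\mathbb N$ that is constant on blocks.

\begin{definition}[{\cite[Definition~3.1]{JZ}}]
A comultiplication $\Delta$ on $F$ is \textit{YD-triangular} if, for all $z\in O$ and $x\in C_z$,
\begin{itemize}
\item[(T1)] $x\in(H^*\otimes\id)\rho(z)$;
\item[(T2)] $\rho(x)\in H\otimes\sum_{d\preceq z}\K C_d$;
\item[(T3)] $\Delta(x)=x\otimes1+1\otimes x+\sum x'\otimes x''$, where $x'\in F^+$, $x''\in X$, $t(x'')<t(x)$ and $C(x'')\prec z$.
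\end{itemize}
\end{definition}

Fix such a $\Delta$. Since $\epsilon$ is $H$-colinear, $\id\otimes\epsilon\colon F\otimes^cF\to F$ is an algebra map. So $(\id\otimes\epsilon)\Delta$ is an algebra map fixing all letters, and hence is the identity. This gives
\begin{equation}\label{eq:counit}
\epsilon\circ\partial_f=f\qquad(f\in F^*).
\end{equation}
As $\Delta$ need not be coassociative, we replace the coradical filtration by the ascending chain
\[
F_{-1}=0,\qquad F_0=\K,\qquad
F_n=\{u\in F\mid\Delta(u)\in1\otimes u+F\otimes F_{n-1}\}\quad(n\ge1).
\]

\begin{lemma}\label{lem:exhaust}
The union $G$ of the spaces $F_n$ is $F$.
\end{lemma}

\begin{proof}
Since $1\in G$, it suffices to show that $xF_n\subseteq G$ for all $x\in X$ and $n\ge-1$. We use induction on $n$ and, for fixed $n$, on $t(x)$. The case $n=-1$ is trivial. For $n\ge0$ and $w\in F_n$, Lemma~\ref{lem:leibniz} with $V=\K+\K X$ gives
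\[
\Delta(xw)-1\otimes xw\in x\otimes w+\sum x'\otimes x''w+F\otimes VF_{n-1}.
\]
By induction this tensor lies in $F\otimes G$, and so in some $F\otimes F_m$ with $m\ge0$. Then $xw\in F_{m+1}$.
\end{proof}

\begin{theorem}\label{thm:A}
Let $\Delta$ be a YD-triangular comultiplication on $F$, and let $I\subseteq F^+$ be an ideal with $\Delta(I)\subseteq I\otimes F+F\otimes I$. Then each $I$-reducible letter $x$ satisfies
\[
x\in\K\langle y\in X_I\mid y\prec x\rangle^++I.
\]
Hence $F^+=\K\langle X_I\rangle^++I$.
\end{theorem}

\begin{proof}
Let $A$ be the subalgebra generated by the blocks preceding that of $x$. It is stable by (T2) and (T3). Take an element of $I$ with greatest word $x$. It has no constant term, so by $(*)$ there are scalars $k_i$ and letters $y_i\prec x$ in the block of $x$ such that
\[
b:=x-\sum k_iy_i\in A^+F+I.
\]
By (T3), $\Delta(b)\in1\otimes b+F\otimes A$.

If $f\in F^*$ vanishes on $\K+I$, then $D=\partial_f$ satisfies
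\[
D(I)\subseteq I,\qquad D(A+\K b)\subseteq A,\qquad
D(cw)\in D(c)w+AF_{n-1}\quad(c\in A,\ w\in F_n,\ n\ge0),
\]
the last by Lemma~\ref{lem:leibniz}. In particular $D$ preserves every $AF_n$, so these three properties pass to non-empty composites of such operators.

Let $a\in A^+\setminus I$, and note that $a\notin\K+I$. For any $u\in F_n\setminus(\K+I)$, we can choose $f$ as above with $f(u)=1$. Then $\partial_f(u)\in F_{n-1}$, and $\epsilon(\partial_f(u))=1$ by \eqref{eq:counit}. Start at $a$ and repeat this step until the result lies in $\K+I$; the process stops by Lemma~\ref{lem:exhaust}. We obtain a non-empty composite $D$ with $D(a)\in1+I$.

Thus Lemma~\ref{lem:descent} applies to $R=F/I$ and the images of $F_n$, $A$ and $b$. It gives $b\in A^++I$, so $x\in\K\langle y\in X\mid y\prec x\rangle^++I$. By induction along $\prec$, the reducible letters $y\prec x$ can in turn be expressed through smaller irreducible ones. This proves the first assertion, and the second follows by taking products.
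\end{proof}

\section{Right Noetherian Connected Hopf Algebras in $\HYD$ are Affine}\label{sec:4}

It remains to choose an alphabet for $B$. The choice below is essentially that of \cite[Section~5]{JZ}.

\begin{theorem}\label{thm:B}
Let $H$ be any Hopf algebra and $B$ a connected Hopf algebra in $\HYD$.
\begin{itemize}
\item[(a)] There are a basis $X$ of $B^+$, divided into finite blocks as in Section~\ref{sec:3}, and a YD-triangular comultiplication on $\K\langle X\rangle$ lifting that of $B$, with the following property. The kernel $I$ of the canonical map $\pi\colon\K\langle X\rangle\to B$ satisfies the hypotheses of Theorem~\ref{thm:A}, and $\pi(X_I)$ generates the algebra $B$.
\item[(b)] $B$ is affine whenever it is right Noetherian.
\end{itemize}
\end{theorem}

\begin{proof}
Part (b) is immediate from Proposition~\ref{prop:affine}.

For (a), note that each $B_{(n)}$ is an $H$-subcomodule, by induction and the colinearity of the coproduct $\Delta_B$ of $B$. Hence so is $B_{(n)}^+$. For each $n\ge1$, we choose blocks with $t=n$ by transfinite recursion. Let $W$ be the span of $B_{(n-1)}^+$ and the blocks with $t=n$ chosen so far. If $W\ne B_{(n)}^+$, pick $z\in B_{(n)}^+\setminus W$. The subcomodule $M=(H^*\otimes\id)\rho(z)$ generated by $z$ is finite-dimensional. Let $C_z\subseteq M$ be an ordered basis of $W+M$ modulo $W$ that begins with $z$.

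Order the blocks by $t$, and then in the order of their choice. The letters with $t\le n$ form a basis of $B_{(n)}^+$, so $\K X=B^+$ is an object of $\HYD$. Condition (T1) holds by construction, and (T2) holds because $W$ is a subcomodule at every stage. For a letter $x$ with $t(x)=n$, \eqref{eq:coradical} and the counit axiom give
\[
\Delta_B(x)-x\otimes1-1\otimes x\in B_{(n-1)}^+\otimes B_{(n-1)}^+.
\]
Expanding these tensors in the basis $X$ defines a comultiplication $\Delta$ on $F=\K\langle X\rangle$ that satisfies (T3).

As $\pi$ is an algebra map in $\HYD$, so is $\pi\otimes\pi\colon F\otimes^cF\to B\otimes^cB$. The identities $(\pi\otimes\pi)\Delta=\Delta_B\pi$ and $\epsilon=\epsilon_B\pi$ hold on letters, and therefore on $F$. Thus $I\subseteq F^+$ and $\Delta(I)\subseteq\ker(\pi\otimes\pi)=I\otimes F+F\otimes I$. Since $\pi$ is surjective, Theorem~\ref{thm:A} shows that $\pi(X_I)$ generates $B$.
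\end{proof}

\begin{remark}
If $B$ is right Noetherian, the set $X_I$ is itself finite, by the argument of \cite[Lemma~2.11]{JZ}. Otherwise, the blocks being finite, there would be irreducible letters $x_1,x_2,\ldots$ in strictly increasing blocks. The ascending chain condition gives $x_m\in\sum_{i<m}x_iF+I$ for some $m$, and then $x_m$ is reducible by $(*)$.
\end{remark}

Coideal subalgebras are treated in \cite[Remark~5.2(b)]{JZ} by means of a freeness theorem, for $H$ with bijective antipode. The following statement needs neither.

\begin{corollary}\label{cor:coideal}
Let $B$ be a right Noetherian connected Hopf algebra in $\HYD$. If $S$ is a left coideal subalgebra and an $H$-subcomodule of $B$, then $S$ is affine.
\end{corollary}

\begin{proof}
The right ideal $S^+B$ is generated by a finite subset of $S^+$, which lies in a finite-dimensional stable subspace $V$. Then $V\cap S$ generates a stable affine subalgebra $A\subseteq S$ with $S^+\subseteq A^+B$. Suppose that $S\cap B_{(m-1)}\subseteq A$, and let $b\in S^+\cap B_{(m)}$. The operators in the proof of Proposition~\ref{prop:affine} satisfy $\partial_f(b)\in S\cap B_{(m-1)}\subseteq A$, so Lemma~\ref{lem:descent} again gives $b\in A$. By induction on $m$, we conclude that $S=A$.
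\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGMV} N.~Andruskiewitsch, I.~Angiono, A.~Garc\'ia Iglesias, A.~Masuoka and C.~Vay, \textit{Lifting via cocycle deformation}, J. Pure Appl. Algebra \textbf{218} (2014), 684--703.

\bibitem{CDX} K.~F.~Chao, X.~Dai and F.~Xu, \textit{Bijectivity of the antipode and Gorenstein properties of noetherian braided Hopf algebras}, arXiv:2612.12991.

\bibitem{GZ} K.~R.~Goodearl and J.~J.~Zhang, \textit{Non-affine Hopf algebra domains of Gelfand--Kirillov dimension two}, Glasgow Math. J. \textbf{59} (2017), 563--593.

\bibitem{HSa} I.~Heckenberger and K.~Sch\"afer, \textit{A decomposition theorem for pointed braided Hopf algebras}, arXiv:2209.11543.

\bibitem{HS} I.~Heckenberger and H.-J.~Schneider, \textit{Hopf Algebras and Root Systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem{HTWZ} H.~Huang, X.~Tang, X.~Wang and J.~J.~Zhang, \textit{When are noetherian Hopf algebras affine?}, arXiv:2611.41147.

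\bibitem{JZ1} H.~Jia and Y.~Zhang, \textit{Noetherian pointed Hopf algebras are affine}, arXiv:2511.19293.

\bibitem{JZ2} H.~Jia and Y.~Zhang, \textit{A Noetherian Hopf algebra is affine iff its Hopf coradical is affine}, arXiv:2606.01646.

\bibitem{JZ} H.~Jia and Y.~Zhang, \textit{Noetherian connected braided Hopf algebras are affine}, arXiv:2611.14304.

\bibitem{Mol} R.~K.~Molnar, \textit{A commutative Noetherian Hopf algebra over a field is finitely generated}, Proc. Amer. Math. Soc. \textbf{51} (1975), 501--502.

\bibitem{Mon} S.~Montgomery, \textit{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem{Ra} D.~E.~Radford, \textit{Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra \textbf{45} (1977), 266--273.

\bibitem{WZ} Q.-S.~Wu and J.~J.~Zhang, \textit{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1043--1066.

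\end{thebibliography}

\end{document}
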